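# Approximating Randomized Subgame-perfect Equilibria in Stochastic Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study multiplayer turn-based stochastic games on finite graphs, where the players may randomize and use unbounded memory. For reachability objectives and for nonnegative terminal rewards, we give an algorithm that approximates the payoffs of subgame-perfect equilibria to any precision, and we show that finite memory suffices to achieve them approximately. For arbitrary mean-payoff objectives, the algorithm approximates the payoffs of weak subgame-perfect equilibria. The games are not assumed to stop, and the players have no public randomization device. As a consequence, the approximate constrained existence problem is decidable in all these cases.

## 1 Introduction

A Nash equilibrium (NE) of a sequential game may rest on threats that nobody would carry out. A *subgame-perfect equilibrium* (SPE) excludes such threats, because it must remain an equilibrium after every history. The basic algorithmic question about SPEs is *constrained existence*: is there one whose payoffs lie between given thresholds?

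Brice, Raskin and van den Bogaard [7] showed that this problem is decidable for deterministic mean-payoff games and pure strategies, and later that it is NP-complete [8]. With chance moves or randomized strategies, exact problems of this kind become undecidable, already for terminal rewards [18, 19]. One can then only hope to solve them up to an error $\delta>0$. In a discounted or stopping game, it suffices to round continuation payoffs, because rounding errors fade. In general they do not fade. A player who can bring the play back to the same situation collects the same error as often as she likes. And if the players randomize, the others cannot even be sure who is doing so.

**Contributions.** We solve the approximate problem without any stopping assumption (Theorem 3). Given $\varepsilon\ge 0$, $\delta>0$ and thresholds, our algorithm either builds an $(\varepsilon+\delta)$-equilibrium that meets the thresholds up to $\delta$, or proves that no $\varepsilon$-equilibrium meets them. Its negative answers cover all randomized strategies, with any amount of memory. The algorithm applies to SPEs in stochastic games with reachability objectives or nonnegative terminal rewards (Corollary 1). In arbitrary stochastic mean-payoff games, it applies to *weak* SPEs, where only finite deviations are considered.

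The proof has two parts. First, every equilibrium can be replaced by a finitely described one (Theorem 1). The new profile keeps an ordered list of suspected deviators. The promises made to the suspects are kept exactly, and the other players pay the rounding errors out of small reserves. Second, the time that an equilibrium needs in order to keep its promises can be cut down to a computable bound (Theorem 2). The first part makes existence semi-decidable, and the second does the same for non-existence.

We do not settle the case of infinite deviations in arbitrary mean-payoff games. We show that finite memory is insufficient there, even approximately (Proposition 1).

**Related works.** Weak SPEs were introduced by Brihaye et al. [10]. Brice [6] recently extended the negotiation function of [7] to them, and proved NP-completeness for deterministic mean-payoff games and pure strategies. The closest approximation result that we know is due to Brice, Henzinger and Thejaswini [9]. They solve approximate constrained existence for NEs in concurrent games that stop almost surely under all strategies. Ashok et al. [4] approximate Pareto frontiers without a stopping assumption, in zero-sum games.

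Flesch et al. [13] proved that $\varepsilon$-SPEs exist in turn-based games with nonnegative terminal rewards. Cardozo [11] studies their existence in quitting games. These works do not provide an algorithm for the set of all equilibrium payoffs.

Several of our tools come from elsewhere. Describing equilibria by promised payoffs is the method of Abreu, Pearce and Stacchetti [1], and Kalai and Stanford [15] rounded such promises to obtain finite memory in discounted games. Like [11], we track best-deviation payoffs along with prescribed ones. Lemma 5 is a form of the theorem of Alon et al. [3] on identifying a deviator. Our lists of suspects are inspired by latest appearance records [14] and by lexicographic arguments for energy games [12]. The smoothing used for Theorem 2 follows an idea of Krylov [16] in stochastic control.

**Structure of the paper.** Sect. 2 gives the background. Sect. 3 defines promises and moves. Sect. 4 builds finitely described equilibria. Sect. 5 bounds the time needed to keep a promise. Sect. 6 derives the algorithm and discusses its limits. The detailed proofs are in the appendices.

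## 2 Background

**Definition 1 (Game).** A *game* $G$ consists of:

- a set $\Pi$ of $N$ players;
- a directed graph $(V,E)$ with $n$ vertices, each of which has a successor;
- a partition of $V$ into sets $V_i$, *owned* by the players $i\in\Pi$, and a set of *chance* vertices;
- for each chance vertex, a rational distribution that gives positive probability to each of its successors;
- a weight function $\pi:E\to([0,1]\cap\mathbb Q)^\Pi$.

The payoff of player $i$ in a play $v_0v_1\dots$ is
$$\mu_i=\liminf_{t\to\infty}\frac1t\sum_{s<t}\pi_i(v_sv_{s+1}).$$

We fix a rational $p_0\in(0,1/2]$ that is at most every chance probability. All norms are sup norms.

A *strategy* of player $i$ maps each history ending in $V_i$ to a distribution on the successors of its last vertex. Given a strategy profile, a *finite deviation* of $i$ is a strategy that differs from hers on finitely many histories. For each history $h$, we write:

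- $u_i(h)$ for the expected payoff of $i$ in the subgame after $h$;
- $w_i(h)$ for the supremum of her expected payoffs in that subgame over her finite deviations.

**Definition 2 ($\varepsilon$-SPE, weak $\varepsilon$-SPE).** A profile is an *$\varepsilon$-SPE* if, after every history, no player can gain more than $\varepsilon$ by changing her strategy. It is a *weak $\varepsilon$-SPE* if $w_i(h)\le u_i(h)+\varepsilon$ for all $i$ and $h$.

In both cases, histories of probability zero are included, and $\varepsilon$ bounds the total gain of a deviation.

**Definition 3 (Monotone game).** A game is *monotone* if $\pi(vv')\le\pi(v'v'')$ for all consecutive edges $vv'$ and $v'v''$.

Games with nonnegative terminal rewards, in which non-termination pays $0$, are monotone after rescaling. So are games with reachability objectives, once each vertex records which players have already visited their targets.

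**Lemma 1 (App. A).** *In a monotone game, the weak $\varepsilon$-SPEs are exactly the $\varepsilon$-SPEs.*

An *end component* is a set $M\subseteq V$ that induces a strongly connected subgraph with at least one edge, and that contains all the successors of its chance vertices.

**Definition 4 (Stay).** A *stay* in an end component $M$ is given by $N$ stationary profiles, each of which uses exactly the edges inside $M$. It plays profile number $l \bmod N$ during the steps $t$ with $l!\le t<(l+1)!$. If $y^1,\dots,y^N$ are the mean-payoff vectors of these profiles, the *value* of the stay is $(\min_k y^k_i)_{i\in\Pi}$. The set of these values is denoted by $Y(M)$.

The set $Y(M)$ is effectively semi-algebraic. In a monotone game it is a singleton, and one stationary profile is enough.

**Lemma 2 (App. A).** *After any history that remains in $M$, a stay almost surely yields its value. Under any profile, almost surely, the set $M$ of vertices visited infinitely often is an end component and the payoff vector lies in the closure of $Y(M)$.*

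**Definition 5 (Simple profile).** A profile is *simple* if it is generated by a finite automaton with two kinds of states.

- An *ordinary state* prescribes one randomized move. The edge taken determines the next state.
- A *stay state* runs a stay until the play leaves its end component. The edge by which it leaves determines the next state.

Moreover, from every state, a stay state must be reached almost surely.

In a monotone game, we can therefore take simple profiles to have finite memory.

## 3 Promises and moves

A *promise* is a pair $z=(u,w)\in\mathbb R^\Pi\times\mathbb R^\Pi$, and a *point* is a pair $x=(v,z)$ with $v\in V$. Points at different vertices are at infinite distance from each other.

**Definition 6 (Move).** A *move* from $(v,z)$ consists of a distribution $p$ on the successors of $v$, which is the given one if $v$ is a chance vertex, and of a *child* $(o,z_o)$ for every successor $o$. It must satisfy two conditions.

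- If player $j$ owns $v$, then $w_j(z_o)\le w_j(z)$ for every $o$.
- In every other coordinate, $z=\sum_o p_oz_o$.

Adding the same vector to all the promises of a move gives another move.

Fix $\varepsilon\ge0$. In a weak $\varepsilon$-SPE, each history $h$ ending in $v$ carries the point $x(h)=(v,u(h),w(h))$. Let $K$ be the closure of the set of all these points, over all weak $\varepsilon$-SPEs from all initial vertices. A *$K$-move* is a move whose source and children are in $K$. We write $K^r$ for the set of points at distance less than $r$ from $K$. When $K$ has a point at $v$, we set
$$\lambda_j(v)=\min\{w_j \mid (v,u,w)\in K\}.$$
This number plays the role of the requirement of [7]. With randomization it no longer describes the equilibria, and we have to work with all of $K$.

**Definition 7 (Settled point).** A point $(v,z)$ is *$r$-settled* if $v$ lies in an end component $M$ such that $(v',z)\in K^r$ for all $v'\in M$, and $u(z)$ is at distance less than $r$ from $Y(M)$.

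**Lemma 3 (App. A).** *The set $K$ is compact, its points satisfy $0\le w_j-u_j\le\varepsilon$, and each of them has a $K$-move. For every $r>0$, the play of a weak $\varepsilon$-SPE almost surely reaches an $r$-settled point.*

**Example 1.** Let two players be asked in turn whether to restart the game, which ends when both decline. Suppose that each is supposed to restart with probability $1/2$. Then either of them can keep the game going forever, using only moves of positive probability.

Now suppose that rounding gives one of them an extra gain of $10^{-9}$ per round. By always restarting, she turns this into a large gain. We may test the players and punish one who restarts too often. But if the other player is the one who keeps the game going, a fixed test will eventually accuse the innocent one, and the true deviator may profit from that punishment. So a finite automaton may have to be exact for several players at once.

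## 4 Link between plans and simple equilibria

### 4.1 Modes and plans

Fix $\delta\in(0,1/4]$ and let $\varphi(a)=a-\delta a^2$. On $[0,2]$, this function is increasing, strictly concave and $1$-Lipschitz. Promising $\varphi(w_j)$ instead of $w_j$ creates a surplus whenever $w_j$ fluctuates.

**Definition 8 (Mode).** A *mode* is a list $m=(k_1,c_1)\dots(k_d,c_d)$ of distinct players $k_t$ and reals $c_t$. These players are *pinned*. We write
$$K_m=\{x\in K\mid w_{k_t}(x)=c_t\text{ for all }t\},$$
and $m_{<t}$ for the prefix of $m$ of length $t-1$.

We will use finite trees of histories. In such a tree, every internal node has one child per successor and carries a distribution on its children, which is the given one at chance vertices. If the leaves carry promises, $U(h)$ denotes the expected value of $u$ at the leaf reached from $h$. Similarly, $W_j(h)$ denotes the largest expected value of $w_j$ that player $j$ can obtain by changing her own distributions.

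**Definition 9 (Plan).** Let $x\in K_m$ and $\kappa>0$. A *$\kappa$-plan* for $(x,m)$ is a finite tree rooted at the vertex of $x$. Each leaf $\ell$ carries a point and has one of four types.

- *Released at $t$*, with $1\le t\le d$. Its point is in $K_{m_{<t}}$.
- *Open.* Its point is in $K_m$. The open leaves have total probability at most $\kappa$.
- *Caught.* It is reached by a move of probability zero of some player $j$. Its point is in $K$ and minimizes $w_j$ at that vertex.
- *Settled.* It comes with a stay of value $u(\ell)$, in an end component $M$ that contains its vertex. We require $w_{k_t}(\ell)=c_t$ for all $t$, and $-\kappa\le w_j(\ell)-u_j(\ell)\le\varepsilon+\kappa$ for all $j$. We also require $\lambda_j(o)\le w_j(\ell)$ whenever $j$ has an edge from $M$ to a vertex $o\notin M$.

The plan must satisfy two conditions.

**(P1)** At the root, $|U-u(x)|\le\kappa$. At every internal node, $W_j-U_j\le\varepsilon+\kappa$ for all $j$.

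**(P2)** There is a *bonus* $b>0$ such that $\mathbb E[\mathrm{cost}_j(\ell)]\le\varphi(w_j(x))$ for every player $j$ and every strategy of $j$, where
$$\mathrm{cost}_j(\ell)=\varphi(w_j(\ell))+\begin{cases}
b&\text{if } j=k_t\text{ and }\ell\text{ is released at }t,\\
-\kappa&\text{if } j=k_s\text{ and }\ell\text{ is released at some }t<s,\\
-\kappa&\text{if } j\text{ is not pinned},\\
0&\text{otherwise.}\end{cases}$$

Thus no error is allowed for a pinned player, unless a player before her in the list is released. A released player earns a bonus, which will pay for later errors.

**Lemma 4 (App. B).** *For every mode $m$, every $x\in K_m$ and every $\kappa>0$, there is a $\kappa$-plan for $(x,m)$.*

At an open leaf, we need to choose a suspect.

**Lemma 5 (App. C; cf. [3]).** *One can name a player at each open leaf of a $\kappa$-plan so that the following holds. Under every strategy of a player $j$, the probability of reaching an open leaf that names someone else is at most $2N\sqrt\kappa$.*

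### 4.2 Assembling the plans

We chain finitely many plans. A player who is named at an open leaf is appended to the mode. Her promise is then lowered to its minimum among the nearby points that respect the earlier pins, which costs her reserve nothing. At the same time, the reserves of the unpinned players are refilled. A released leaf shortens the mode.

The plans of the longest modes are chosen first. Their bonuses determine how precise the plans of the shorter modes must be.

**Theorem 1 (App. D).** *For every weak $\varepsilon$-SPE and every $\delta>0$, there is a simple weak $(\varepsilon+\delta)$-SPE, from the same vertex, whose expected payoff vector is within $\delta$ of the original one.*

## 5 Analysis of the time needed to settle

The promise of an equilibrium may drift for an arbitrarily long time, through tiny probabilities and tiny fluctuations. To refute the existence of equilibria, we must rule out all such behaviours with a finite computation.

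**Definition 10 (Round).** An *$r$-round* is a finite tree of moves, with all its nodes in $K^r$, that ends at an $r$-settled leaf with probability at least $1-r$.

**Theorem 2 (App. E).** *From $G$ and a rational $r\in(0,1)$, one can compute an integer $T(r)$ such that every point of $K$ is within $r$ of the root of an $r$-round of depth at most $T(r)$.*

The proof considers the best probability of settling within $t$ steps, as a function of the promise. We smooth this function, and choose $t$ so that many further steps barely improve it. Then no short tree with moves of fixed size can increase it by much. Taylor expansion transfers this to moves of arbitrarily small size, with errors that are summable along an equilibrium play.

The bound $T(r)$ does not depend on $K$. We can therefore forget $K$ and only ask for rounds that fit together.

**Definition 11 (Sketch, certificate).** An *$r$-sketch* is a tree of moves of depth at most $T(r)$, in which some leaves are *marked*, subject to the following conditions.

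- All promises lie in $[-1,2]^{2N}$ and satisfy $-2r\le w_j-u_j\le\varepsilon+2r$.
- A marked leaf is reached with probability at least $1-r$.
- A marked leaf $\ell$ comes with an end component $M$ that contains its vertex, and $\mathrm{dist}(u(\ell),Y(M))\le r$.
- For each edge by which a player $j$ can leave this $M$, the leaf has an *exit point* at the target of that edge, with $w_j\le w_j(\ell)$.

The unmarked leaves and the exit points form the *frontier* of the sketch.

Let $r_l=\delta2^{-l}$ and let $B$ be a box with rational bounds. A *$k$-certificate* starts with an $r_1$-sketch whose root is at $v_0$ and has $u$ within $r_1$ of $B$. For each $l<k$, it attaches to each frontier point of an $r_l$-sketch an $r_{l+1}$-sketch whose root is within $2r_l$ of that point.

**Lemma 6 (App. F).** *If a weak $\varepsilon$-SPE from $v_0$ has its payoff in $B$, then $k$-certificates exist for all $k$. If they exist for all $k$, then some weak $(\varepsilon+10\delta)$-SPE from $v_0$ has its payoff within $4\delta$ of $B$.*

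## 6 Conclusion: algorithm and limits

**Theorem 3.** *There is an algorithm that takes a game, a vertex $v_0$, a rational box $B$, and rationals $\varepsilon\ge0$ and $\delta>0$. It always terminates, and does one of the following:*

1. *it outputs a simple weak $(\varepsilon+\delta)$-SPE from $v_0$, with algebraic probabilities, whose expected payoff is within $\delta$ of $B$;*
2. *it correctly reports that no weak $\varepsilon$-SPE from $v_0$ has its expected payoff in $B$.*

*Proof.* We may assume $\delta\le1$. We run two searches in parallel.

The first search looks for a $k$ such that no $k$-certificate exists for the parameter $\delta/11$. For fixed $k$, certificates have finitely many shapes. Their existence is thus a first-order sentence over the reals, which is decidable [17]. If such a $k$ is found, answer 2 is correct by Lemma 6.

The second search enumerates the automata of Definition 5, with their end components and the supports of their distributions. For such an automaton, $u$ and $w$ depend only on the state. This also holds for a stay state, because a player who follows the stay almost surely reaches each of her exits. The vector $u$ is the unique solution of a linear system whose boundary values are the values of the stays. The vector $w_j$ is the least vector above $u_j$ whose expectation no move of $j$ can increase. So the existence of probabilities that give answer 1 is again a first-order sentence. When it holds, an algebraic solution can be computed.

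Suppose that the first search never stops. By Lemma 6, some weak $(\varepsilon+10\delta/11)$-SPE has its payoff within $4\delta/11$ of $B$. By Theorem 1 with error $\delta/11$, the second search stops. ∎

Lemma 1 now gives the result for SPEs.

**Corollary 1.** *In turn-based stochastic games with reachability objectives or nonnegative terminal rewards, Theorems 1 and 3 hold for $\varepsilon$-SPEs, and the profiles that they produce have finite memory.*

Running the algorithm on every box of a fine grid approximates the whole payoff set.

**Corollary 2.** *In those games, one can compute a finite list of finite-memory $(\varepsilon+\delta)$-SPEs such that the payoff of every $\varepsilon$-SPE is within $\delta$ of the payoff of one of them. In particular, the memory needed is bounded by a computable function of $G$, $\varepsilon$ and $\delta$.*

Two questions remain open. The first is the complexity of the problem: our termination proof uses compactness and gives no explicit bound. The second is whether Theorem 3 extends to infinite deviations in all mean-payoff games. An extension would need a different kind of witness, even without chance vertices.

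**Proposition 1 (App. G).** *There is a deterministic four-player mean-payoff game, with weights in $[-2,1]$, that has both of the following properties. For every $\varepsilon>0$, some $\varepsilon$-SPE gives player 2 at most $\varepsilon$. Every finite-memory $\frac1{10}$-SPE gives her more than $\frac12$.*

## A Proofs of Lemmas 1, 2 and 3

**Lemma 1.** In a monotone game, $\mu_i$ is the non-decreasing limit of the weights along the play. Take any deviation, and abandon it after $t$ steps. The resulting finite deviation earns at least the expected weight of the $t$-th edge. By monotone convergence, this tends to the payoff of the original deviation. ∎

**Lemma 2.** These facts are standard [2, 5]; we recall the arguments.

In an irreducible finite Markov chain, the weight of a step is the sum of the mean-payoff, a bounded martingale difference, and a bounded telescoping term. A stay changes its profile $o(t)$ times before step $t$. So, almost surely, the average weight up to $t$ differs by $o(1)$ from the time-weighted average of the $y^k$. Each phase is eventually much longer than everything before it. The limit inferior in coordinate $i$ is therefore $\min_k y_i^k$.

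Now take any profile. Almost surely, the vertices visited infinitely often form an end component $M$, and every limit point of the edge frequencies is a normalized flow in $M$ that respects the chance probabilities. For each player, choose a limit point that attains her limit inferior. The payoff vector is the coordinatewise minimum of the weights of these $N$ flows. Mix each flow with a small multiple of a flow of full support. It then becomes the invariant flow of a stationary profile that uses exactly the edges inside $M$. ∎

**Lemma 3.** In any profile, $x(h)$ and the points $x(ho)$ form a move. The first claims follow by taking limits.

Along the play, $u$ is a bounded martingale that converges to the payoff vector, by Lévy's theorem. Each $w_j$ is a bounded supermartingale. So the promise converges almost surely to some $z$. If $M$ is the set of vertices visited infinitely often, then $(v',z)\in K$ for all $v'\in M$. By Lemma 2, $u(z)$ lies in the closure of $Y(M)$. All sufficiently late points are therefore $r$-settled. ∎

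## B Proof of Lemma 4

**Lemma 4.** *For every $m$, every $x\in K_m$ and every $\kappa>0$, there is a $\kappa$-plan for $(x,m)$.*

*Proof.* Let $\gamma=\min(\kappa/10,\,p_0/2)$. For a point $y$, set
$$\xi(y)=(w_{k_t}(y)-c_t)_{t\le d}.$$
We write $\xi\prec0$ if $\xi$ is nonzero and its first nonzero coordinate is negative. For a vertex $v$, the vector $\xi^v$ is obtained from $\xi$ by replacing the coordinate of the owner of $v$, if that player is pinned, by its positive part.

By compactness, and since $V$ is finite, we can choose $\rho\in(0,\gamma]$ with two properties.

- **(B1)** Every $K$-move from a point with $|\xi|\le\rho$ is within $\gamma$, in all its promises, of a $K$-move from a point of $K_m$.
- **(B2)** No number $\lambda_{k_t}(v)$ lies in $(c_t,c_t+2\rho]$.

Compactness also gives the following.

- **(B3)** For every $\theta>0$, there is $\theta'\in(0,\rho]$ such that the following holds for all $t$. A point of $K$ with $\xi_t\le-\theta$, and with $|\xi_s|\le\theta'$ for all $s<t$, is within $\gamma$ of a point of $K$ with $\xi\prec0$. The same holds with any $\xi^v$ in place of $\xi$.

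*Step 1: cutting the tree of an equilibrium.* Take a weak $\varepsilon$-SPE whose initial point $x_0$ is close to $x$, and an integer $T\geq 1$. Explore all its histories, including those of probability zero. Stop at a history $h$, with last vertex $v$, in the first of these cases that applies.

- **(a)** The point $x(h)$ is within $\gamma$ of some $y\in K$ with $\xi(y)\prec0$ and $\max_t\xi_t(y)\le2\gamma$.
- **(b)** We have $|\xi(x(h))|>\rho$. We then call $h$ a *stray*.
- **(c)** The point $x(h)$ is $\rho$-settled.
- **(d)** For some successor $o$, the point $x(ho)$ is within $\gamma$ of some $y\in K$ with $\xi^v(y)\prec0$.
- **(e)** The history $h$ has $T$ edges.

*Step 2: the probability of a stray tends to $0$ as $x_0\to x$, uniformly in $T$.* Let $X_t$ be the process $\xi_t$ along the stopped play, with one change: if the last move is made by $k_t$, then $X_t$ keeps its previous value at that move. No child has a larger $w_{k_t}$ than a parent owned by $k_t$. So $X_t$ is a supermartingale, with values in $[-1,1]$, and its initial value tends to $0$.

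We show by induction on $t$ that $\sup|X_t|\to0$ in probability. Fix $\theta>0$, and take $\theta'$ from (B3). We claim that $X_t>-\theta$ as long as $|X_s|\le\theta'$ for all $s<t$. The root satisfies this when $x_0$ is close to $x$. There are three other cases.

- At an internal node, $\xi_t\le-\theta$ would trigger case (a), by (B3) and since $|\xi|\le\rho$ there.
- At a last node reached by a move of $k_t$, the value of $X_t$ is that of the parent.
- At any other last node, let $v$ be the vertex of the parent. Then $|\xi^v_s|\le\theta'$ for all $s<t$. So $\xi_t\le-\theta$ would have triggered case (d) at the parent.

Stop $X_t$ as soon as $X_t\ge\sqrt\theta$, or $|X_s|>\theta'$ for some $s<t$. By induction, the second event has probability $o(1)$. Optional stopping then bounds the probability of the first event by $(\theta+o(1))/\sqrt\theta$. Since $\theta$ is arbitrary, the induction step is complete.

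Now take $\theta'$ from (B3) for $\theta=\rho$, and suppose that all the $|X_t|$ remain at most $\theta'$. At the last node, only the coordinate of the last mover can exceed $\theta'$ in absolute value, and only by being negative. If it is below $-\rho$, then (B3) puts the node in case (a). So the node is not a stray, which proves Step 2.

Choose $x_0$ within $\gamma$ of $x$ so that strays have probability at most $\gamma^2$. Then choose $T$, by Lemma 3, so that case (e) has probability at most $\gamma$.

*Step 3: pruning the strays.* For an internal node $h$, let $a(h)$ be the probability that the next node is a stray. The expected sum of $a$ along the play is at most $\gamma^2$. Cut each branch at the first internal node where this sum, including the term of that node, exceeds $\gamma$. A cut occurs with probability at most $\gamma$.

Every remaining internal node has $a(h)\le\gamma<p_0$. So if it has a stray child, it belongs to a player. Give the stray children probability zero, renormalize, and make them caught leaves. The sum of $a$ along any branch is at most $\gamma$. Hence renormalizing changes the expectation of any $[0,1]$-valued function of the leaves by at most $\gamma$. This holds from any node and under any strategy of any player.

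If a pinned player $k_t$ moves to a stray at vertex $o$, then $\lambda_{k_t}(o)\le c_t+\rho$. By (B2), we get $\lambda_{k_t}(o)\le c_t$.

*Step 4: labelling the other stopping nodes.*

- A cut node, or a node in case (e), becomes an open leaf. Its point is a point of $K_m$ within $\gamma$, given by (B1). The open leaves have probability at most $3\gamma$.

- A node in case (a) receives the point $y$. It is released at the first index $t$ with $\xi_t(y)\neq0$.

- A node in case (c), with promise $z$ and end component $M$, becomes a settled leaf. We choose a stay whose value is within $\rho$ of $u(z)$. We promise $c_t$ to each pinned player $k_t$, and $w_j(z)+\rho$ to each other player $j$. If $j$ can leave $M$ from $v'$ to $o$, a $K$-move from a point near $(v',z)$ shows that $\lambda_j(o)\le w_j(z)+\rho$. For $j=k_t$, (B2) improves this to $\lambda_j(o)\le c_t$.

- A node in case (d) receives one more move, as follows.

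Take the $K$-move from a point of $K_m$ given by (B1). Call a pinned player *active* if she does not own $v$ and her coordinate of $\xi$ is nonzero at some child of positive probability.

If some player is active, keep the move, and let $k_t$ be the first active player. By strict concavity,
$$\mathbb E\,\varphi(w_{k_t})<\varphi(c_t).\tag{1}$$

If no player is active, replace the child at $o$ by the point $y$ of case (d), which is within $2\gamma$ of it. If that child has probability zero, then $v$ belongs to a player, and we mix the distribution with a mass $\gamma$ on $o$. Let $t$ be the first index with $\xi^v_t(y)\neq0$. Then $k_t$ does not own $v$. Her promise is below $c_t$ at $y$, and equals $c_t$ at the other children of positive probability. So (1) holds again.

In both situations, every child of positive probability has $\xi_s=0$ for all $s<t$, except that the coordinate of the owner may be negative. If it is negative and comes before $t$, release the child at the owner's index. Otherwise release it at $t$. Make the children of probability zero caught leaves.

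*Step 5: checking (P1) and (P2).* Consider an internal node $h$. Steps 3 and 4 show that $|U(h)-u(h)|\le5\gamma$ and $W_j(h)\le w_j(h)+5\gamma$, where $u$ and $w$ are those of the equilibrium. Note here that a caught leaf can be reached only by the player who moves to it, and that it does not raise her promise beyond these errors. This gives (P1). With Jensen's inequality, it also gives (P2) for the unpinned players.

For a pinned player $k_s$, we choose $b>0$ small enough and check that the expected cost is at most $\varphi(c_s)$ from each of the finitely many stopping nodes that she can reach.

- At open and settled leaves, her promise is $c_s$. At her own caught leaves, it is at most $c_s$.
- In case (a), her promise equals $c_s$ if $s<t$, and is less than $c_s$ if $s=t$. If $s>t$, it is at most $c_s+2\gamma$, and the term $-\kappa$ covers the excess.
- In case (d) with $s<t$, her promise is at most $c_s$ at every child that she can reach. It is less than $c_s$ at any child released at $s$.
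- In case (d) with $s=t$, she does not move, and (1) pays for $b$.
- In case (d) with $s>t$, every child of positive probability is released before $s$. The term $-\kappa$ covers the error, which is at most $3\gamma$. ∎

## C Proof of Lemma 5

Let $O$ be the set of open leaves and $P$ the prescribed law. Fix one strategy $\tau_j$ for each player. Let $P_j$ be the law when only $j$ deviates to $\tau_j$, and $P_{ij}$ the law when both $i$ and $j$ deviate. Each move is made by a single party, so
$$P_i(\ell)P_j(\ell)=P(\ell)P_{ij}(\ell).$$
At each $\ell\in O$, name a player $i$ who maximizes $P_i(\ell)$. For $i\ne j$, the Cauchy–Schwarz inequality gives
$$P_j(i\text{ is named})\le\sum_{\ell\in O}\sqrt{P_i(\ell)P_j(\ell)}\le\sqrt{P(O)}\le\sqrt\kappa .$$

Consider the finite zero-sum game in which one side picks a naming, and the other picks a player with a pure strategy. The loss is the probability of naming someone else. By Kuhn's theorem, a mixed choice of the second side amounts to weights on the players and one strategy $\tau_j$ for each of them. The naming above answers it with loss at most $N\sqrt\kappa$. By the minimax theorem, one randomized naming has loss at most $N\sqrt\kappa$ against every deviation.

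Finally, name at each leaf its most likely player. Where this is not $j$, the randomized naming was already wrong about $j$ with probability at least $1/2$. So the loss at most doubles. ∎

## D Proof of Theorem 1

**Theorem 1.** *Every weak $\varepsilon$-SPE has its payoff within $\delta$ of that of a simple weak $(\varepsilon+\delta)$-SPE.*

*Proof.* We take $\delta\le1/4$ and obtain the error $13\delta$, which is enough.

*The modes.* Cover $K$ by finitely many closed *cells* of diameter at most $\delta$. We use the empty mode. Whenever we use a mode $m$, we also use the modes $m\cdot(j,c)$, where $j$ is not pinned in $m$ and $c$ is the minimum of $w_j$ on $C\cap K_m$ for some cell $C$ that meets $K_m$. This gives finitely many modes. They include the modes $(j,\lambda_j(v))$, and the prefixes of every mode used.

*The plans.* For $d=N,N-1,\dots,0$, in this order, make the following choices.

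1. Choose $0<\rho_d\le\delta/(4N)$ such that $2\rho_d$ is at most the bonus of every plan chosen so far.
2. For each mode $m$ of length $d$, choose a finite set of *anchors* in $K_m$. It must be $\rho_d$-dense in $K_m$, and meet every cell that meets $K_m$.
3. Choose $\kappa_d>0$ with $\kappa_d+2N\sqrt{\kappa_d}\le\rho_d$.
4. For each anchor, choose a $\kappa_d$-plan by Lemma 4, and a naming by Lemma 5.

*The profile.* Start at an anchor of the empty mode within $\rho_0$ of the initial point of the given equilibrium. From an anchor of a mode $m$, follow its plan to a leaf $\ell$, and continue as follows.

- If $\ell$ is released at $t$, go to an anchor of $m_{<t}$ within $\rho_{t-1}$ of its point.
- If $\ell$ is open and names $j$, take a cell $C$ that contains its point. If $j$ is pinned, go to an anchor of $m$ in $C$. Otherwise, go to an anchor in $C$ of the mode $m\cdot(j,c)$, where $c=\min_{C\cap K_m}w_j$.
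- If $\ell$ is settled, run its stay.
- If $j$ moves to a caught leaf at $o$, or leaves a stay for $o$, go to an anchor at $o$ of the mode $(j,\lambda_j(o))$.

A plan of depth zero either starts a stay or shortens the mode. So this defines a finite automaton.

*Payoffs without deviation.* Among $N+1$ consecutive plans, one ends in a settled leaf unless an open leaf is met. The latter has probability at most $(N+1)\delta/(4N)\le1/8$. So a stay is reached almost surely, after at most $4N$ plans in expectation, and the profile is simple.

By (P1), each plan and the jump that follows it change the expected value of $u$ by at most $3\delta/(4N)$. Hence the actual payoff from an anchor is within $3\delta$ of its $u$. In particular, the initial payoff is within $4\delta$ of the target.

*A potential for deviations.* Let $R_t=t\delta/N$. In a mode of length $d$, the *reserve* of $k_t$ is $R_t$, and the reserve of an unpinned player is $R_{d+1}+\rho_d$. In a stay, every reserve is $R_1$. At an anchor or in a stay, let
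$$\Phi_j=\varphi(w_j)+\text{the reserve of }j,$$
so that $|\Phi_j-w_j|\le2\delta$. We claim that $\Phi_j$, observed at successive anchors and stays, is a supermartingale under every strategy of $j$.

Leaving a stay does not increase $\Phi_j$, by the definition of a settled leaf. Now consider a plan in a mode of length $d$. Let $\Phi_j'$ be the potential that follows a leaf $\ell$ that $j$ can reach.

Suppose first that $j=k_s$. We check that $\Phi_j'\le\mathrm{cost}_j(\ell)+R_s$, so that (P2) gives the claim.

- If $\ell$ is open, or released at some $t>s$, then $j$ remains pinned at $c_s$ with reserve $R_s$.
- If $\ell$ is settled or caught, her promise is $w_j(\ell)$ and her reserve becomes $R_1\le R_s$.
- If $\ell$ is released at $t\le s$, then
$$\Phi_j'\le\varphi(w_j(\ell))+R_t+2\rho_{t-1}.$$
For $t=s$, we use $2\rho_{t-1}\le b$. For $t<s$, we use $R_s-R_t\ge\delta/N\ge2\rho_{t-1}+\kappa_d$.

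Suppose now that $j$ is not pinned. At released, settled and caught leaves, the same bounds give
$$\Phi_j'\le\varphi(w_j(\ell))+R_{d+1}.$$
This inequality also holds at an open leaf that names $j$, because the next anchor minimizes $w_j$ on $C\cap K_m$. At an open leaf that names someone else, it fails by at most $1$. By (P2) and Lemma 5, if $x$ is the current anchor,
$$\mathbb E\,\Phi_j'\le\varphi(w_j(x))+\kappa_d+R_{d+1}+2N\sqrt{\kappa_d}\le\Phi_j .$$
The claim is proved.

*Subgame perfection.* Consider a finite deviation of $j$ from an anchor or a stay. After it has ended, and within a bounded number of steps, the play is at an anchor or in a stay. From there, $j$ earns at most $w_j+3\delta\le\Phi_j+5\delta$. By optional stopping, the deviation earns at most $w_j+7\delta$, where $w_j$ is the promise at its start.

Every history is in a stay or at an internal node $h$ of a plan. In a stay, the gain of a deviation is thus at most $\varepsilon+8\delta$. At an internal node, the jump after a leaf reachable by $j$ raises $w_j$ by at most $\delta$. So a deviation earns at most $W_j(h)+8\delta$, while the prescribed payoff is at least $U_j(h)-4\delta$. By (P1), the gain is at most $\varepsilon+13\delta$. ∎

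## E Proof of Theorem 2

**Theorem 2.** *One can compute $T(r)$ such that every point of $K$ is within $r$ of the root of an $r$-round of depth at most $T(r)$.*

*Proof.* *Step 1: a smooth function that is almost stable.* For $x\in K^r$, let $F_t(x)$ be the supremum of the probability of ending at an $r$-settled leaf. The supremum is over the trees of moves from $x$ of depth at most $t$ whose nodes are all in $K^r$. Outside $K^r$, let $F_t=0$. The sets involved are open and moves can be translated, so $F_t$ is lower semicontinuous. It is non-decreasing in $t$, and vanishes outside $V\times[-1,2]^{2N}$.

Fix a piecewise polynomial $C^3$ probability density $\chi$ on $\mathbb R^{2N}$, supported in the ball of radius $r/2$. Set
$$f_t(v,z)=\int F_t(v,z+a)\chi(a)\,da.$$
A computable $C\ge1$ bounds the first three derivatives of all these functions.

Put $C_1=np_0^{-n}$ and $\eta=r/(80NC_1)$. Choose positive rationals $\rho$, $\beta$, $\tau$, in this order, with
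$$\rho\le\min\Big(\frac r{12},\frac{\eta p_0}{8C}\Big),\qquad \beta\le\min\Big(\frac\rho2,p_0\Big),$$
$$e:=\frac{5\tau}\beta+2C\beta\le\frac{\eta\rho^2p_0}8,\qquad 4\tau\Big(1+\frac{6N}{\rho^2}\Big)\le\frac r4 .$$
Choose $L\geq 1$ so that, in every end component, playing uniformly inside it reaches any given vertex within $L$ steps with probability at least $1-\tau$.

The integrals of the functions $F_{(k+1)L}-F_{kL}$ sum to at most $n3^{2N}$. So there is a $t$, below a computable bound $T(r)$, with $f_{t+L}\le f_t+\tau$ everywhere. Write $f=f_t$. Then $f=1$ at every $(r/2)$-settled point. Moreover, every tree of moves of depth at most $L$ with nodes in $K^{r/2}$ satisfies
$$\mathbb E f(\text{leaf})\le f(\text{root})+\tau.\tag{2}$$
Indeed, each translate of the tree by a vector in the support of $\chi$ remains in $K^r$. So $F_{t+L}(\text{root}+a)\ge\mathbb EF_t(\text{leaf}+a)$, and we integrate over $a$.

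We will show that $f(x_0)\ge1-r/2$ at the initial point $x_0$ of every weak $\varepsilon$-SPE. Then $F_t>1-r$ at some point within $r/2$ of $x_0$. Such points $x_0$ are dense in $K$, so the theorem follows.

*Step 2: blocks.* Follow the play of the equilibrium until it reaches an $(r/2)$-settled point. Let $\Delta$ be the increment of the promise in one step. Write $\Delta=\Delta^\perp+\Delta^\parallel$, where $\Delta^\parallel\le0$ is the component along the coordinate $w_j$ of the owner $j$, and is zero at a chance vertex. The conditional mean of $\Delta^\perp$ is zero. Every coordinate is a supermartingale in $[0,1]$, whose expected quadratic variation is therefore at most $3$. Hence
$$\mathbb E\sum|\Delta|^2\le6N,\qquad\mathbb E\sum|\Delta^\parallel|\le N .$$

Cut the play into *blocks*. A block that starts with promise $z^*$ ends when the promise is first more than $\rho$ away from $z^*$. Applying the same bound at these stopping times, the expected number of blocks is at most $1+6N/\rho^2$.

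Fix a block, and let $V^*=\{v\mid(v,z^*)\in K^{2\rho}\}$. Until the block ends, the play remains in $V^*$. Let $v\in V^*$ and $|z-z^*|\le4\rho$. Then $(v,z)\in K^{r/2}$. Translating a $K$-move gives, at every successor of $v$, a point of $K^{r/2}$ where the owner's promise is not larger. So when we build a move from $(v,z)$, we need only specify its children of positive probability.

Let $M$ be a maximal end component contained in $V^*$. Playing uniformly in $M$ with the constant promise $z$, inequality (2) gives
$$|f(v,z)-f(v',z)|\le2\tau\qquad(v,v'\in M,\ |z-z^*|\le4\rho).$$
Choose one vertex $v_M$ in each such $M$. Define $\hat f(v,z)=f(v_M,z)$ when $v\in M$ and $|z-z^*|\le4\rho$, and $\hat f=f$ elsewhere. Then $|\hat f-f|\le2\tau$. So (2) holds for $\hat f$, with $5\tau$ in place of $\tau$.

Call a child of positive probability *inner* if it lies in the same $M$ as its parent and has $|\Delta|\le\rho$. Let $q$ be the conditional probability of a child that is not inner.

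Collapsing the maximal end components of $V^*$ leaves no end component. So, under any strategies, each $n$ consecutive steps that are not inside a component leave $V^*$ with probability at least $p_0^n$. A block therefore contains at most $C_1$ such steps in expectation. The steps with $|\Delta|>\rho$ number at most $6N/\rho^2$ in expectation over the whole play. Thus
$$\rho^2\,\mathbb E\sum q\le6N+C_1(1+6N).$$

*Step 3: one step.* We claim that each step from a point $(v,z)$ in the block satisfies
$$\mathbb E\hat f(\text{child})-\hat f(v,z)\le\eta\big(\mathbb E|\Delta|^2+\mathbb E|\Delta^\parallel|+\rho^2q\big).\tag{3}$$
If $q\ge\beta$, this follows from (2), because $5\tau\le eq$. So assume $q<\beta$. Then $v$ lies in a component $M$. Let $g=f(v_M,\cdot)$, and let $\nabla g$ and $H$ be its gradient and its Hessian form at $z$.

*Chance vertex.* Since $\beta\le p_0$, all the children are inner. Taylor's formula bounds the left side of (3) by
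$$\tfrac12\mathbb EH[\Delta]+C\rho\,\mathbb E|\Delta|^2.$$
If the increments are not all zero, multiply them by a common factor so that the largest has norm $\rho$. This is again a move. Applying (2) to it and scaling back, we get
$$\tfrac12\mathbb EH[\Delta]\le\Big(\frac{5\tau}{\rho^2}+C\rho\Big)\max_o|\Delta_o|^2\le\Big(\frac{5\tau}{\rho^2}+C\rho\Big)\frac{\mathbb E|\Delta|^2}{p_0}.$$
This proves (3).

*Player vertex.* Let $o\ne o'$ be successors of $v$, with $o'\in M$. Let $D$ be a vector with $|D|\le1$, $D^\parallel\le0$ and $(o,z+D)\in K^{r/2}$. Consider the move that goes to $(o,z+D)$ with probability $\beta$, and otherwise to $\big(o',z-\frac\beta{1-\beta}D^\perp\big)$. By (2) and Taylor's formula,
$$\hat f(o,z+D)-g(z)-\nabla g\cdot D^\perp\le e.\tag{4}$$

Since $\mathbb E\Delta^\perp=0$, the left side of (3) equals $\sum_op_oS_o$, where
$$S_o=\hat f(o,z+\Delta_o)-g(z)-\nabla g\cdot\Delta_o^\perp .$$
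If $o$ is not inner, apply (4) with an inner child as $o'$. This gives $S_o\le e$. If $o$ is inner, Taylor's formula gives
$$S_o\le\nabla g\cdot\Delta_o^\parallel+\tfrac12H[\Delta_o^\perp]+2C\rho\big(|\Delta_o^\parallel|+|\Delta_o|^2\big).$$
We bound the first two terms.

- Apply (2) to the move that goes surely to $o$ and lowers only the owner's promise, by $\rho$. This gives $\nabla g\cdot\Delta_o^\parallel\le(5\tau/\rho+C\rho)|\Delta_o^\parallel|$.
- If there is a second inner child and $\Delta_o^\perp\neq0$, apply (4) with $D=\rho\Delta_o^\perp/|\Delta_o^\perp|$. This gives $\frac12H[\Delta_o^\perp]\le(e/\rho^2+C\rho)|\Delta_o|^2$.
- If $o$ is the only inner child, then $\mathbb E\Delta^\perp=0$ forces $|\Delta_o^\perp|\le2q$. So $\frac12H[\Delta_o^\perp]\le2Cq^2\le eq$.

Summing over $o$ proves (3), by the choice of the constants.

*Step 4: summing.* By Step 2, the right sides of (3) have expected sum at most $20NC_1\eta=r/4$. Passing between $f$ and $\hat f$ costs at most $4\tau$ per block, hence at most $r/4$ in expectation. By Lemma 3, the play almost surely reaches a point where $f=1$. Bounded convergence gives $1\le f(x_0)+r/2$. ∎

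## F Proof of Lemma 6

Suppose that a weak $\varepsilon$-SPE has its payoff in $B$. An $r$-round of depth at most $T(r)$ becomes an $r$-sketch when we mark its $r$-settled leaves. The exit points are obtained by translating $K$-moves, so the whole frontier lies in $K^r$. By Theorem 2, each frontier point of an $r_l$-sketch obtained in this way is within $r_l+r_{l+1}$ of the root of an $r_{l+1}$-round of the required depth. Starting near the initial point of the equilibrium, we obtain $k$-certificates for all $k$.

Conversely, suppose that $k$-certificates exist for all $k$. For each $k$, they have finitely many shapes, and those of a given shape form a compact set. Truncating a certificate gives a certificate. So an infinite certificate exists.

Define a profile that follows its sketches. At a marked leaf of an $r_l$-sketch, it runs a stay whose value is within $2r_l$ of the promised $u$, and keeps the promise of that leaf. At a frontier point, it enters the next sketch.

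From any history, a stay is reached almost surely, because each new sketch ends in one with probability at least $1/2$. The jumps between sketches add up to at most $2\delta$ along any play. Hence, after every history, the actual payoff is within $3\delta$ of the promised $u$.

Under a deviation of $j$, the promise $w_j$ is a supermartingale apart from these jumps. When a finite deviation has ended, $j$ earns at most $u_j+3\delta\le w_j+4\delta$. So the deviation earns at most $w_j+6\delta$, where $w_j$ is the promise at its start. Since $w_j\le u_j+\varepsilon+\delta$, the gain is at most $\varepsilon+10\delta$. The initial payoff is within $4\delta$ of $B$. ∎

## G Proof of Proposition 1

The game has four main vertices $a$, $b$, $c^+$, $c^-$, with *levels* $0$, $\frac12$, $1$, $-1$. It starts by entering $a$.

- Each time a main vertex of level $\gamma$ is entered, player 3 and then player 4 may first stop the game, with payoffs $(0,1,\gamma,-\gamma)$.
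- Player 1 moves from $a$ to $b$ or $c^-$, and from $b$ to $a$ or $c^+$.
- At $c^\pm$, player 2 either returns to $a$, or stops the game with payoffs $(0,0,\pm1,\mp1)$.

Stopping means entering a sink. Every edge other than the loops on the sinks has weight $(1,0,-2,-2)$.

*With unbounded memory.* Fix an integer $L$. Player 1 moves from $a$ to $b$ with probability $2/3$, and from $b$ to $a$ with probability $1/2$. Player 2 always stops, and player 4 never does. Player 3 stops only when $a$ is entered and player 1 has just completed the cycle $aba$ at least $L+s$ times in a row, where $s$ is the number of past returns by player 2.

The level is a martingale, and the game ends almost surely under any deviation of player 3 or 4. So neither of them can gain. Player 1 gets $0$ whatever she does. Player 2 gets $3^{-L}$ at the start. In any subgame, she can gain at most $\sum_{s\ge1}3^{-(L+s)}\le3^{-L}$. For large $L$, this is the required $\varepsilon$-SPE.

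*With finite memory.* Let $\varepsilon=1/10$, and suppose that a finite-memory $\varepsilon$-SPE gives player 2 at most $1/2$. If she always returns, she gets less than $1$. So the resulting finite Markov chain reaches a bottom component $Z$, outside the sinks, in which players 3 and 4 never stop.

Consider the prescribed play from a state of $Z$ that enters a main vertex of level $\gamma$. It remains in $Z$ until player 2 stops. Let $p$ be the probability that she never does. Then
$$u_3+u_4=-4p,\qquad u_3\ge\gamma-\varepsilon,\qquad u_4\ge-\gamma-\varepsilon .$$
Hence $p\le\varepsilon/2$ and $|u_3-\gamma|\le\varepsilon$.

The levels of $a$ and $b$ differ by at least $1/2>2\varepsilon$ from the levels of their successors. So, everywhere in $Z$, player 1 gives positive probability to both of her moves. She can therefore repeat the cycle $aba$ forever without leaving $Z$, and earn $1$. Her prescribed payoff is $p\le\varepsilon/2$, a contradiction. ∎
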